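\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}

\begin{document}

\title{A Short Proof of the Lyapunov-Schmidt Reduction for Heteroclinic Networks of Equilibria and Periodic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
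\maketitle

\begin{abstract}
The subject of this note is Rademacher's theorem on finite heteroclinic networks of hyperbolic equilibria and periodic orbits, with tangencies allowed. The theorem describes all nearby solutions by bifurcation equations and expands these in travel times and tangent coordinates. We give a short self-contained proof, made of two contractions and one lemma on matrix products. The hypotheses, the smoothness and the leading terms are those of the original. Three of the original error bounds are false as stated. We prove them with the missing terms restored, and give explicit counterexamples to the original bounds.
\end{abstract}

\section{Introduction}

Suppose that the differential equation
\begin{equation}\label{ode}
\dot u=f(u;\mu),\qquad u\in\R^n,\ \mu\in\R^d,
\end{equation}
has at $\mu=0$ a finite heteroclinic network whose vertices are hyperbolic equilibria or periodic orbits. A solution that stays near the network runs along a sequence of edges, its itinerary. The problem is to decide which itineraries occur at which parameter values.

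For chains of equilibria this is done by Lin's method \cite{Lin,San}; see \cite{Kn} for tangencies and \cite{HS} for a survey. Periodic orbits were admitted in \cite{Rad05} by means of exponential trichotomies, in \cite{Riess,KR} by means of Poincar\'e maps, and in \cite{Beck} by means of Fenichel coordinates. The result for arbitrary networks and itineraries is Theorem~4.3 of Rademacher \cite{Rad}. Its proof builds on \cite{Rad05}, and we know of no other proof in this generality. The closest treatment, by Knobloch and Rie\ss{} \cite{KR}, couples two consecutive edges.

The proof below follows the older approach of Shilnikov \cite{Shil}, and its ingredients are classical. The boundary value problem near a saddle and its exponential expansion go back to Shilnikov and Deng \cite{Shil,Deng,SSTC}. Solving for a whole itinerary in a sequence space is done in \cite{Shil,Lin}, and we use Poincar\'e maps at periodic orbits as in \cite{Riess,KR}. Lemma~\ref{l:prod} is an elementary case of discrete Levinson asymptotics \cite{BL}, and the Melnikov computation is standard \cite{Pal}.

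The gain comes from the way these are combined.
\begin{enumerate}
\item One discrete boundary value problem serves both types of vertex. A continuous travel time enters through a single step of variable length in the middle of the passage, where the flow is almost linear.
\item The solution of this problem is a product of matrices, from which the sharp rates and the leading terms can be read off.
\item The unknowns are the points where the solution crosses fixed sections. The Lyapunov-Schmidt splitting is then linear algebra at each edge, and one contraction finds the points and the parameters together.
\end{enumerate}
No trichotomies, coupled integral equations, strong stable fibres or flow boxes are needed. Beyond calculus in Banach spaces, we quote only the stable manifold theorem.

\subsection{Description of the result}

Let the $j$th edge $q_j$ of the itinerary lead from the vertex $p_{j-1}$ to $p_j$. A nearby solution is described by the time $2L_j$ spent near $p_j$, and by a coordinate $v_j$ on the common tangent space of the two invariant manifolds along $q_j$. If $q_j$ has codimension $d_j\ge1$, it is unfolded by a block $\mu_j^*\in\R^{d_j}$ of $\mu$, and the solution exists exactly when, for all such $j$,
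\begin{equation}\label{main}
\mu_j^*=\cT_j(v_j)+\Re\big(\e^{-2\nu_j^uL_j}Z_j\big)+\Re\big(\e^{-2\nu_{j-1}^sL_{j-1}}\hat Z_j\big)+\cR_j .
\end{equation}
Here $\cT_j$ is quadratic and $\cR_j$ is a remainder. With $\nu_j^{u/s}=\kappa_j^{u/s}+\mathrm{i}\sigma_j^{u/s}$, the leading exponents at $p_j$ are $\nu_j^u$ and $-\nu_j^s$. The neighbouring edges enter through
\begin{equation}\label{amp}
\begin{gathered}
Z_j=b_j\,(c_j+c_j'v_{j+1}+c_j''B^u_{j+1}),\qquad
\hat Z_j=\hat b_j\,(\hat c_j+\hat c_j'v_{j-1}+\hat c_j''B^s_{j-2}),\\
B_i^{u/s}=\Re\big(\e^{-2\nu_i^{u/s}L_i}g_i^{u/s}\big).
\end{gathered}
\end{equation}
The $b_j,\hat b_j,g_i^{u/s}$ are complex vectors, $c_j,\hat c_j$ are complex numbers, and the primed symbols are complex-valued linear forms. In \cite{Rad} the first exponential term is written componentwise in the real form
\begin{equation}\label{cos}
\e^{-2\kappa_j^uL_j}\cos\big(2\sigma_j^uL_j+\beta_j+\beta_j'v_{j+1}+\beta_j''B^u_{j+1}\big)\,\big(\zeta_j+\zeta_j'v_{j+1}+\zeta_j''B^u_{j+1}\big),
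\end{equation}
and the second one likewise. We obtain this form as well.

The precise statement is Theorem~\ref{t:main}. It is not word for word that of \cite{Rad}, and cannot be: the bounds given there for $\cR_j$, for its derivative, and for the distance to the network omit terms that do occur. Remark~\ref{r:comp} lists the differences. All comparisons refer to the arXiv version of \cite{Rad}.

We fix the setting in \S2 and study the passage near a vertex in \S3. The theorem is stated and proved in \S4, and \S5 contains the counterexamples.

\section{Setting and preparation}

The network consists of finitely many equilibria and periodic orbits, its vertices, and finitely many orbits connecting them, its edges.

\begin{hypothesis}\label{h1}
The vector field $f$ is $C^{k+2}$ in $(u,\mu)$ with $k\ge1$, and all vertices are hyperbolic.
\end{hypothesis}

\begin{definition}
An \emph{itinerary} is a sequence of edges $(q_j)_{j\in J}$ with $q_j$ leading from $p_{j-1}$ to $p_j$. The set $J$ is an interval of integers or, for periodic solutions, a finite cyclic group. The vertex $p_j$ is \emph{inner} if $j,j+1\in J$. Otherwise it is an \emph{end}, and we put $L_j=\infty$.
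\end{definition}

We discard the edges that the itinerary does not visit. An object attached to an edge or a vertex carries the index of any of its positions.

Among the nontrivial eigenvalues or Floquet exponents at $p_j$, let $-\kappa_j^s<0<\kappa_j^u$ be the real parts closest to zero. Let $\rho_j^s,\rho_j^u\in(0,\infty]$ be the gaps to the next real parts. Sinks and sources occur only as ends, and conditions on their missing directions are void. We call a vertex \emph{simple} if, on the stable and on the unstable side, the leading eigenvalues or multipliers are one simple real number or one simple non-real pair. A negative multiplier of an orbit of period $T$ has $\sigma=\pi/T$.

Let $\Sigma_j$ be a small disc transverse to the flow at $q_j(0)$, with points written as $q_j(0)+w$. Let $H_j^s$ and $H_j^u$ be the tangent spaces at $q_j(0)$ of $W^s(p_j)\cap\Sigma_j$ and $W^u(p_{j-1})\cap\Sigma_j$. Put
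\[
V_j=H_j^s\cap H_j^u,\qquad d_j=n-1-\dim(H_j^s+H_j^u),
\]
and let $P_j$ be the orthogonal projection onto $V_j$. Let $a_j(t)$ be a $d_j\times n$ solution of $\dot a=-a\,\partial_uf(q_j(t);0)$ whose rows at $t=0$ form a basis of the annihilator of $H_j^s+H_j^u+\R\dot q_j(0)$. For $v\in V_j$, let $v(t)$ solve the variational equation along $q_j$ with $v(0)=v$. Define
\[
\mathcal M_j\mu=\int_\R a_j\,\partial_\mu f(q_j;0)\mu\,dt,\qquad
\cT_j(v)=-\frac12\int_\R a_j\,\partial_u^2f(q_j;0)[v(t),v(t)]\,dt .
\]
Convergence of these integrals is shown in the proof of Lemma~\ref{l:lin}.

Put $J^b=\{j:d_j\ge1\}$, and let $J^*\subset J^b$ contain exactly one position of each edge of positive codimension.

\begin{hypothesis}\label{h2}
We have $d=\sum_{j\in J^*}d_j$, and $\mu\mapsto(\mathcal M_j\mu)_{j\in J^*}$ is injective.
\end{hypothesis}

After a linear change of parameters, $\mu$ then consists of the blocks $\mu_j^*=\mathcal M_j\mu$, $j\in J^*$. Positions of the same edge share their block.

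\medskip\noindent\textsc{Notation.} Let $\delta>0$ be arbitrarily small. Put $\delta_j=0$ if $p_j$ is simple and $\delta_j=\delta$ otherwise, and
\[
R_j=\e^{(\delta_j-\kappa_j^u)L_j},\qquad \hat R_j=\e^{(\delta_j-\kappa_j^s)L_j}.
\]
At a simple vertex choose any $0<\delta_j^{u/s}<\min\{\kappa_j^s,\kappa_j^u,\rho_j^{u/s}\}$. A bar denotes a sequence indexed by $j$, measured in the supremum norm. Terms that refer to a nonexistent index or to $L_j=\infty$ are zero. Constants, including those in $\cO(\cdot)$, may depend on the exponents just chosen, but not on the itinerary, on $j$ or on the solution. The \emph{mirror image} of a statement is the one obtained by reversing time.

\medskip
All asymptotics will come from the following lemma.

\begin{lemma}\label{l:prod}
Let $M$ be an invertible matrix with $\|M^i\|\le K\lambda^i$ for $i\ge0$. For a summable sequence of matrices $E=(E_i)$ put $\Phi_m(E)=(M+E_m)\cdots(M+E_1)$.
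\begin{enumerate}
\item The map $\lambda^{-m}\Phi_m$ and its first two derivatives are bounded on bounded subsets of $\ell^1$, uniformly in $m$.
\item Let $\Pi$ be the spectral projection of $M$ for the eigenvalues of modulus $\lambda$. Suppose that the other eigenvalues have modulus less than $\vartheta\lambda$, where $\vartheta<1$, and that $E_i=\cO(\vartheta^i)$. Then $\Lambda=\lim M^{-m}\Pi\,\Phi_m$ exists, and
\[
\Phi_m=M^m\Lambda+\cO((\vartheta\lambda)^m),\qquad \Lambda=\Pi+\cO(\|E\|_{\ell^1}).
\]
\end{enumerate}
By transposition, the same holds for products in the opposite order.
\end{lemma}

\begin{proof}
Multiplying out and grouping adjacent factors $M$ gives $\|\Phi_m\|\le K\lambda^m\prod_i(1+K\|E_i\|/\lambda)$. A derivative replaces one factor by the increment and leaves products of the same kind on both sides. This proves item 1.

For item 2 we use the identity
\[
\Phi_m=M^m+\sum_{i=1}^mM^{m-i}E_i\Phi_{i-1},\qquad\text{where } E_i\Phi_{i-1}=\cO((\vartheta\lambda)^i).
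\]
The part in the range of $I-\Pi$ is $\cO((\vartheta\lambda)^m)$ by the spectral gap. The bound on $M^i$ makes $M$ diagonalisable on the range of $\Pi$, so $M^i\Pi=\cO(\lambda^i)$ for all $i\in\mathbb Z$. Hence $\Lambda=\Pi+\sum_{i\ge1}M^{-i}\Pi E_i\Phi_{i-1}$ converges, with tail $\cO(\vartheta^m)$.
\end{proof}

\section{Coordinates of passages}

In this section we fix a vertex and drop its index. At an equilibrium, let $\phi^t$ be the flow and put $h=1$. At a periodic orbit of period $T$, put $h=T$ and let $\phi^{lT}$ be the $l$th iterate of the return map to a fixed cross-section. In that case all times are multiples of $T$.

By the stable manifold theorem (see e.g.\ \cite{SSTC}), the fixed point of $\phi^t$ persists for small $\mu$, and its local stable and unstable manifolds are graphs of functions that are $C^{k+2}$ jointly in the base point and $\mu$. So there are $C^{k+2}$ coordinates $z=(x,y)$, depending on $\mu$, in which these manifolds are $\{y=0\}$ and $\{x=0\}$. By their invariance, for $0\le t\le4h$,
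\[
\text{the $x$-part of }\phi^t(z)\text{ is }S^t(z,\mu)x,\qquad
\text{the $y$-part of }\phi^{-t}(z)\text{ is }U^t(z,\mu)y,
\]
with $C^{k+1}$ matrices satisfying $S^0=U^0=I$. Their values $S_0^t,U_0^t$ at $(z,\mu)=0$ are semigroups with spectral radii $\e^{-\kappa^st}$ and $\e^{-\kappa^ut}$.

Fix rates $\alpha^{s/u}\in(\frac34\kappa^{s/u},\kappa^{s/u})$. Choose $\gamma>0$ and norms with $\|S_0^t\|\le\e^{-(\alpha^s+2\gamma)t}$ and $\|U_0^t\|\le\e^{-(\alpha^u+2\gamma)t}$, and put $|z|=\max\{|x|,|y|\}$. We have $S^t-S_0^t=\cO(t(|z|+|\mu|))$ and $D_zS^t=\cO(t)$, and the same for $U$. So for small $r>0$, for $z$ in the \emph{box} $Q=\{|z|\le r\}$ and $|\mu|\le r$,
\begin{equation}\label{contr}
\|S^t\|+r\|D_zS^t\|\le\e^{-(\alpha^s+\gamma)t},\qquad
\|U^t\|+r\|D_zU^t\|\le\e^{-(\alpha^u+\gamma)t}.
\end{equation}

\subsection{The boundary value problem}

A \emph{passage} of length $\tau\ge4h$ is an orbit segment $z(t)\in Q$, $0\le t\le\tau$. By \eqref{contr}, $|x|$ decreases and $|y|$ increases along it. Write $\tau=2mh+s$ with $h<s<4h$, and divide the passage into $N=2m+1$ steps of lengths $s_0,\dots,s_{N-1}$. The middle step has length $s_m=s$ and all others have length $h$. The division points are $z_i=(x_i,y_i)$, $0\le i\le N$.

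\begin{lemma}\label{l:bvp}
For $|\xi|,|\omega|,|\mu|<r$ there is exactly one passage of length $\tau$ with $x_0=\xi$ and $y_N=\omega$. It is $C^{k+1}$ in $(\xi,\omega,\mu)$, and at an equilibrium in $(\xi,\omega,\mu,\tau)$. The derivatives of orders $0\le l\le k+1$ satisfy, uniformly in $\tau$,
\begin{equation}\label{decay}
|D^lx_i|\le C\e^{-\alpha^sih},\qquad |D^ly_i|\le C\e^{-\alpha^u(N-i)h}.
\end{equation}
With $z_i^+=\phi^{ih}(\xi,0)$ and $z_i^-=\phi^{-ih}(0,\omega)$ we have, for $i\le m$,
\begin{equation}\label{shadow}
|z_i-z_i^+|\le|y_i|,\qquad |z_{N-i}-z_i^-|\le|x_{N-i}|.
\end{equation}
\end{lemma}

\begin{proof}
Points $z_i\in Q$ lie on one orbit if and only if
\begin{equation}\label{cross}
x_{i+1}=S^{s_i}(z_i,\mu)x_i,\qquad y_i=U^{s_i}(z_{i+1},\mu)y_{i+1},\qquad 0\le i<N .
\end{equation}
Indeed, the first equation says that $\phi^{s_i}(z_i)$ and $z_{i+1}$ have the same $x$-part. The second says that their images under $\phi^{-s_i}$ have the same $y$-part. For small $r$ and fixed $x$, that $y$-part is an injective function of $y$, since $U_0^{s_i}$ is invertible. By \eqref{contr} the orbit stays in $Q$ between the points.

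Together with $x_0=\xi$ and $y_N=\omega$, \eqref{cross} is a fixed point equation for $(z_i)$. We use the norm
\[
\max_i\max\big\{\e^{\alpha^sih}|x_i|,\ \e^{\alpha^u(N-i)h}|y_i|\big\}.
\]
By \eqref{contr}, every passage lies in the closed ball of radius $r$, and the right-hand side maps this ball into itself. The derivative in a direction $(\tilde z_i)$ has the components $S\tilde x_i+(D_zS\,\tilde z_i)x_i$ and their analogues for $y$. By \eqref{contr} its norm is at most $\e^{-\gamma h}$, so there is a unique fixed point.

Every term in a derivative of $S^{s_i}(z_i,\mu)x_i$ contains a factor $x_i$ or $\tilde x_i$, which carries the weight, and likewise for $U$. Hence the derivatives of the right-hand side up to order $k+1$ are bounded independently of $N$. This includes derivatives in $\tau$, because $m$ can be kept locally constant and then only $s_m$ varies. The implicit function theorem and differentiation of the fixed point equation give \eqref{decay}.

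Finally, $z\mapsto S^h(z,\mu)x$ has Lipschitz constant at most $1$ on $Q$. So by induction $|x_{i+1}-x_{i+1}^+|\le|z_i-z_i^+|\le|y_i|\le|y_{i+1}|$. This and its mirror image give \eqref{shadow}.
\end{proof}

The orbits $z^\pm$ are passages with $\omega=0$ or $\xi=0$, so \eqref{decay} covers them too. We write
\[
Y(\xi,\omega,\tau,\mu)=y_0,\qquad X(\xi,\omega,\tau,\mu)=x_N .
\]
Thus a passage of length $\tau$ leads from $(\xi,y)$ to $(x,\omega)$ if and only if $y=Y$ and $x=X$.

\subsection{Leading order terms}

Here $\mu=0$. We put $R=\e^{(\delta-\kappa^u)\tau/2}$ and $\hat R=\e^{(\delta-\kappa^s)\tau/2}$, where $\delta$ is read as $0$ at a simple vertex. A function decays at the \emph{exact rate} $\kappa$ if $\limsup t^{-1}\ln|\cdot|=-\kappa$.

\begin{lemma}\label{l:lead}
The following statements and their mirror images hold.
\begin{enumerate}
\item $|y_i|+|D_{(\xi,\omega)}y_i|\le C\e^{(\delta-\kappa^u)(N-i)h}$.
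\item At a simple vertex there are a vector $b(\xi)\ne0$ and a scalar $c(\omega)$ with
\[
Y=\Re\big(\e^{-\nu^u\tau}\,b(\xi)\,c(\omega)\big)+\cO\big(R^2\e^{-\delta^u\tau/2}\big).
\]
Both are $C^{1,1}$, and they are real if the leading eigenvalue or multiplier is real.
\item We have $c(\omega)\ne0$ if and only if $z^-$ decays at the exact rate $\kappa^u$. For a real row vector $\ell$, we have $\ell b(\xi)\ne0$ if and only if the adjoint solution along $z^+$ with initial value $(0,\ell)$ decays at the exact rate $\kappa^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cross},
\begin{equation}\label{yprod}
y_i=U^{s_i}(z_{i+1})\cdots U^{s_{N-1}}(z_N)\,\omega .
\end{equation}
Write the factors as $M+E_l$ with $M=U_0^h$. By \eqref{decay}, the sequence $E$ and its first two derivatives in $(\xi,\omega)$ are bounded in $\ell^1$, independently of $N$. Lemma~\ref{l:prod}(1) with $\lambda=\e^{(\delta-\kappa^u)h}$ gives item 1.

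Now let the vertex be simple. By item 1, its mirror image and \eqref{shadow},
\[
\sum_{i\le m}|z_i-z_i^+|=\cO(R),\qquad \sum_{i\le m}|z_{N-i}-z_i^-|=\cO(\hat R),\qquad z_{m+1}=\cO(R+\hat R).
\]
In \eqref{yprod} with $i=0$, replace the arguments by $z^+$ before the middle step, by $0$ in it, and by $z^-$ after it. The Lipschitz bound in Lemma~\ref{l:prod}(1) gives
\[
Y=\Gamma_m\,U_0^s\,y_m^-+\cO\big(R^2(R+\hat R)\big),\qquad \Gamma_m=U^h(z_1^+)\cdots U^h(z_m^+),
\]
where $y_m^-$ is the $y$-part of $z_m^-$. By item 1 and its mirror image, $z^+$ and $z^-$ decay at least at the rates $\kappa^s$ and $\kappa^u$. So Lemma~\ref{l:prod}(2) with $\vartheta=\e^{-\delta^uh}$ applies to both outer factors:
\begin{equation}\label{halves}
\Gamma_m=\Psi(\xi)M^m+\cO\big(R\e^{-\delta^u\tau/2}\big),\qquad
y_m^-=M^m\psi(\omega)+\cO\big(R\e^{-\delta^u\tau/2}\big).
\end{equation}
Here $\Psi=\Psi\Pi=\Pi+\cO(r)$ and $\psi=\Pi\psi$. Both are limits of functions with uniformly bounded second derivatives, hence $C^{1,1}$. Since $M^mU_0^sM^m=U_0^\tau$, we obtain
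\[
Y=\Psi(\xi)\,U_0^\tau\,\psi(\omega)+\cO\big(R^2\e^{-\delta^u\tau/2}\big).
\]
Let $\chi$ be a leading eigenvector, $U_0^t\chi=\e^{-\nu^ut}\chi$, chosen real if possible. Write $\psi=\Re(c\chi)$ and put $b=\Psi\chi$, which is nonzero for small $r$. This proves item 2.

On $\{y=0\}$ the $y$-part of $\phi^{-h}$ has derivative $(0,U^h)$. So the adjoint solution in item 3 is $(0,\ell\,\Gamma_m)$, and item 3 follows from \eqref{halves}.
\end{proof}

\section{Bifurcation equations}

Following the flow from $\Sigma_j$ forwards and backwards defines $C^{k+2}$ maps
\[
z_j^\inn(w,\mu)=(x_j^\inn,y_j^\inn),\qquad z_j^\out(w,\mu)=(x_j^\out,y_j^\out)
\]
into the interiors of the boxes at $p_j$ and $p_{j-1}$. Towards an equilibrium we flow for a fixed large time $t_0$. Towards a periodic orbit we take a large $t_0\in T\mathbb N$, and flow to the crossing of its cross-section that $q_j$ makes first after that time. Then $y_j^\inn$ and $x_j^\out$ vanish at $(w,\mu)=0$.

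\begin{definition}
A solution $u$ of \eqref{ode} \emph{follows the itinerary with data} $(\bar w,\bar L,\mu)$ if it passes successively through the points $q_j(0)+w_j\in\Sigma_j$, and at each inner vertex a passage of length $2L_j-2t_0$ joins $z_j^\inn(w_j,\mu)$ to $z_{j+1}^\out(w_{j+1},\mu)$. At an end, $u$ must lie in the local stable or unstable manifold. Time translates are identified.
\end{definition}

At an equilibrium, $2L_j$ is the travel time from $\Sigma_j$ to $\Sigma_{j+1}$. At a periodic orbit, $2L_j\in T_j\mathbb N$ counts revolutions. Let $\mathcal L(L^*)$ be the set of such sequences with all $L_j\ge L^*$. For $\bar v\in\prod_jV_j$ put
\begin{align*}
\Theta&=\max_{i\in J^*}\big(|v_i|+R_i+\hat R_{i-1}\big)\qquad(\Theta=0\text{ if }J^*=\emptyset),\\
\cE_j&=\e^{-\delta_j^uL_j}+|v_{j+1}|^2+R_{j+1}^2\big(\e^{-\delta_{j+1}^uL_{j+1}}+|v_{j+2}|+R_{j+2}^2\big),\\
\hat\cE_j&=\e^{-\delta_{j-1}^sL_{j-1}}+|v_{j-1}|^2+\hat R_{j-2}^2\big(\e^{-\delta_{j-2}^sL_{j-2}}+|v_{j-2}|+\hat R_{j-3}^2\big).
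\end{align*}

\begin{theorem}\label{t:main}
Assume Hypotheses~\ref{h1} and~\ref{h2}. At each vertex fix a weight $0\le\eta<\min\{\kappa^s,\kappa^u\}$, positive at periodic orbits. There are $\eps_*,\eps^*,L^*>0$, depending only on the network and the weights, such that the following hold for every itinerary.
\begin{enumerate}
\item There are $C^k$ functions $\bar w$, $\mu$ and $(\cN_j)_{j\in J^b}$ of $(\bar v,\bar L)$, for $|\bar v|\le\eps_*$ and $\bar L\in\mathcal L(L^*)$, with the following property. A solution that follows the itinerary with travel times $\bar L$, with $P_jw_j=v_j$ for all $j$, and with $|\bar w|,|\mu|\le\eps^*$ exists if and only if
\begin{equation}\label{bif}
\mu_j^*(\bar v,\bar L)=\cN_j(\bar v,\bar L)\qquad\text{for all }j\in J^b .
\end{equation}
It is then unique and has the data $\bar w(\bar v,\bar L)$, $\mu(\bar v,\bar L)$. The equations with $j\in J^*$ hold identically, and $\mu=\cO(\Theta^2)$.

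Smoothness refers to supremum norms, with $L_j$ varied at equilibria. The functions are also continuous in the product topologies.

\item Let $j\in J^b$, and let the inner vertices among $p_{j-2},\dots,p_{j+1}$ be simple. Then $\cN_j$ is the right-hand side of \eqref{main}. The coefficients \eqref{amp} are determined by the edges $q_{j-2},\dots,q_{j+2}$, and
\begin{align}
\cR_j&=\cO\big(|v_j|^3+|\mu|(|\mu|+|v_j|)+R_j^2\,\cE_j+\hat R_{j-1}^2\,\hat\cE_j\big),\label{rem}\\
\partial_{v_j}\cR_j&=\cO\big(|v_j|^2+R_j^2+\hat R_{j-1}^2+\Theta^2\big).\label{drem}
\end{align}
Where the $j$th equation \eqref{bif} holds, the block $\mu_j^*$ may be omitted from $\mu$ in \eqref{rem}.

If $q_{j+1}$ leaves $p_j$ at the exact rate $\kappa_j^u$, then $c_j\ne0$, and the analogous condition at $p_{j+1}$ gives $g_{j+1}^u\ne0$. If a row of $a_j(t)$ decays at the exact rate $\kappa_j^u$ as $t\to\infty$, then $b_j\ne0$. If $c_j\ne0$, or if the leading unstable eigenvalue or multiplier at $p_j$ is real, the form \eqref{cos} is valid with the same error bounds. The mirror images hold as well.

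\item Suppose, as is arranged in \cite{Rad}, that the vertices and their time parametrisations do not depend on $\mu$. For a solution $u$ from item 1 there are times $t_j^\pm$ with
\begin{align*}
\sup_{0\le t\le L_j}\e^{\eta_jt}|u(t_j^++t)-q_j(t)|&=\cO\big(|v_j|+\Theta^2+\e^{\eta_jL_j}R_j+\hat R_{j-1}^2\big),\\
\sup_{0\le t\le L_{j-1}}\e^{\eta_{j-1}t}|u(t_j^--t)-q_j(-t)|&=\cO\big(|v_j|+\Theta^2+\e^{\eta_{j-1}L_{j-1}}\hat R_{j-1}+R_j^2\big).
\end{align*}

\item There is a neighbourhood $\mathcal U$ of the network with the following property. Let $\mu$ be small, and let $u$ be a solution in $\mathcal U$ whose successive crossings of the sections are indexed by the itinerary (during one period, if $J$ is cyclic). Then $u$ is a solution from item 1, for exactly one $(\bar v,\bar L)$. Conversely, the solutions from item 1 lie in any prescribed neighbourhood of the network once $|\bar v|$ is small and $\inf_jL_j$ is large.
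\end{enumerate}
\end{theorem}

\begin{remark}\label{r:comp}
Items 1 and 2 correspond to part 1 of \cite[Theorem~4.3]{Rad}, and items 3 and 4 to its parts 2 and 3. The $w_j$ replace the coordinate parameters used there, and the condition $\mathrm{Rank}(\zeta_j)\ge1$ is $b_jc_j\ne0$. At a periodic orbit $L_j$ may be offset by a constant, which only rescales the coefficients.

The error bounds differ in four places. In each place the bound of \cite{Rad} is false, as \S5 shows.
\begin{itemize}
\item[(a)] The term $|\mu|(|\mu|+|v_j|)$ of \eqref{rem} is absent in the theorem of \cite{Rad}, although it occurs in Lemma~4.5 there. On solutions it is needed only if at least two different edges have positive codimension.
\item[(b)] In place of the last term of $\cE_j$, \cite{Rad} has $|v_{j+1}|R_{j+1}+R_{j+1}^3$, and similarly for $\hat\cE_j$. Our proof gives that bound, and even $R_{j+1}^4$, if $B^u_{j+1}$ is replaced by the exact quantity $Y_{j+1}$ that it approximates.
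\item[(c)] In place of \eqref{drem}, \cite{Rad} has $\cO\big(|v_j|^2+R_j^2\e^{-\delta_j^uL_j}+\hat R_{j-1}^2\e^{-\delta_{j-1}^sL_{j-1}}\big)$.
\item[(d)] The last term of each bound in item 3 is absent in \cite{Rad}.
\end{itemize}

The remaining differences are minor. Our $\cT_j$ includes the Taylor factor $\frac12$. Phases and amplitudes in \eqref{cos} are unique only up to the usual ambiguities. If $c_j=0$ and the leading eigenvalue is not real, there is no phase to expand about, and we assert only the complex form. For infinite itineraries, \cite{Rad} pairs a weighted norm on $\bar L$ with the supremum norm on the solution. Changing a remote $L_j$ changes $w_j$ by a fixed amount, so item 1 gives the two consistent versions instead. Finally, item 4 is the precise sense in which we read the bijection of \cite{Rad}.
\end{remark}

The proof takes up the rest of this section. In \S3 we choose the rates $\alpha^{s/u}$ larger than the weight $\eta$.

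\subsection{The matching equations}

At an inner vertex $p_j$, let $X_j,Y_j$ be the functions $X,Y$ evaluated at
\[
\xi=x_j^\inn(w_j,\mu),\qquad \omega=y_{j+1}^\out(w_{j+1},\mu),\qquad \tau=2L_j-2t_0 .
\]
At an end put $X_j=Y_j=0$. By Lemma~\ref{l:bvp}, a solution with data $(\bar w,\bar L,\mu)$ exists if and only if
\begin{equation}\label{match}
F_j:=G_j(w_j,\mu)-(Y_j,X_{j-1})=0\quad\text{for all }j\in J,\qquad\text{where } G_j=(y_j^\inn,x_j^\out).
\end{equation}
By \eqref{decay} and Lemma~\ref{l:lead}(1), for $0\le l\le k+1$,
\begin{equation}\label{Yb}
|D^lY_j|\le C_0\e^{-\frac32\kappa_j^uL_j},\qquad
|Y_j|+|D_wY_j|\le CR_j^2+C_0|\mu|\e^{-\frac32\kappa_j^uL_j},
\end{equation}
where $C_0$ does not depend on $\delta$. The mirror image holds for $X_j$.

\begin{lemma}\label{l:lin}
Let $D_j=\partial_wG_j(0,0)$. There are linear maps $K_j$ and $\cA_j=(\ell_j,-\hat\ell_j)$ with
\[
K_jD_j=I-P_j,\qquad P_jK_j=0,\qquad \ker K_j\cap\ker\cA_j=\{0\},
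\]
and a quadratic map $\mathcal Q_j$, equal to $-\cT_j$ on $V_j$, such that
\begin{equation}\label{taylor}
\cA_jG_j(w,\mu)=\mu_j^*+\mathcal Q_j(w)+\cO\big(|w|^3+|\mu|(|\mu|+|w|)\big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$ and take derivatives at the origin. The maps $\partial_wy^\inn$ and $\partial_wx^\out$ are surjective with kernels $H^s$ and $H^u$, because $\Sigma$ is transverse to the flow and the flow is tangent to the invariant manifolds. So $D$ has kernel $V$, and its range has codimension $n-1-\dim H^s-\dim H^u+\dim V$, which is the codimension of the edge.

The matrix $a(0)$ vanishes on $H^s$ and on $H^u$. On $\Sigma$ it therefore factors as
\[
a(0)=\ell\,\partial_wy^\inn=\hat\ell\,\partial_wx^\out
\]
with $\ell,\hat\ell$ of full rank. Thus $\cA D=0$, and by counting dimensions $\ker\cA$ is the range of $D$. Let $K$ be the Moore-Penrose inverse of $D$. It is injective on that range and satisfies the two identities.

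It remains to identify the Taylor coefficients. Take a smooth curve $w(\epsilon)$ with $w(0)=0$ and $y^\inn(w(\epsilon),\epsilon\mu)=0$. Let $u_\epsilon$ be the solution through $q(0)+w(\epsilon)$ at the parameter $\epsilon\mu$, and let primes denote $\epsilon$-derivatives at $0$. As $u_\epsilon$ lies in the stable manifold, \eqref{decay} shows that $u'$ and $u''$ grow at most polynomially as $t\to\infty$; the growth comes from adding up return times. The adjoint solution $a(t)$ annihilates $\dot q$, and in the box it is represented by $(0,\ell\,\Gamma_m)$. So it decays exponentially by \eqref{contr}.

Since $\frac{d}{dt}(au')=a\,\partial_\mu f\,\mu$, we obtain
\[
\ell\,\partial_\mu y^\inn\mu=-a(0)w'=\int_0^\infty a\,\partial_\mu f\,\mu\,dt .
\]
For $\mu=0$ we can choose $w'=v\in V$. Then $\frac{d}{dt}(au'')=a\,\partial_u^2f[v(t),v(t)]$, so
\[
\ell\,\partial_w^2y^\inn[v,v]=-a(0)w''=\int_0^\infty a\,\partial_u^2f[v(t),v(t)]\,dt .
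\]
For $\hat\ell x^\out$ the same computation gives the negatives of the integrals over $(-\infty,0]$. Subtracting proves \eqref{taylor}.
\end{proof}

\subsection{Solving for crossing points and parameters}

Consider the system
\begin{equation}\label{sys}
P_jw_j+K_jF_j=v_j\quad(j\in J),\qquad \cA_jF_j=0\quad(j\in J^*).
\end{equation}
As $P_jK_j=0$, the first equation means $P_jw_j=v_j$ and $K_jF_j=0$. By Lemma~\ref{l:lin} the system has the form
\begin{align}
w_j+K_j\,\partial_\mu G_j(0,0)\mu&=v_j+K_j(Y_j,X_{j-1})+\cO(|w_j|^2+|\mu|^2),&&j\in J,\label{sysw}\\
\mu_j^*&=\cA_j(Y_j,X_{j-1})+\cO(|w_j|^2+|\mu|^2),&&j\in J^*.\label{sysmu}
\end{align}
The $\cO$-terms are smooth functions of $(w_j,\mu)$ drawn from a finite list.

The left-hand side is a triangular linear isomorphism in $(\bar w,\mu)$, with inverse bounded in terms of the network. On the ball of radius $\eps^*$, the right-hand side has Lipschitz constant $\cO(\eps^*)+o(1)$, and at the centre it has size at most $|\bar v|+o(1)$. Here $o(1)\to0$ as $L^*\to\infty$, by the first bound in \eqref{Yb}. Choosing $\eps^*$ small, and then $\eps_*$ and $1/L^*$ small, we obtain a contraction. So \eqref{sys} has a unique solution $(\bar w,\mu)(\bar v,\bar L)$ in this ball.

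Each equation involves only $w_{j-1},w_j,w_{j+1},L_{j-1},L_j,v_j$ and $\mu$, and has uniformly bounded derivatives up to order $k+1$. Hence the system is $C^k$ in the supremum norms, and its solution is $C^k$ with bounded derivatives. The solution is continuous in the product topologies because the ball is compact there, each equation is continuous, and the solution is unique.

By Lemma~\ref{l:lin}, the matching equations \eqref{match} hold for this solution if and only if $\cA_jF_j=0$ for all $j\in J^b$. This is \eqref{bif} with
\begin{equation}\label{N}
\cN_j:=\mu_j^*-\cA_jF_j=\mu_j^*-\cA_jG_j(w_j,\mu)+\ell_jY_j-\hat\ell_jX_{j-1}.
\end{equation}
Now insert \eqref{Yb} in \eqref{sysw} and \eqref{sysmu}, and absorb the small multiples of $|w_j|$ and $|\mu|$; the coefficients of these do not involve $\delta$. With $e_j=|\mu|+R_j^2+\hat R_{j-1}^2$ we find
\begin{equation}\label{apriori}
\mu=\cO(\Theta^2),\qquad w_j=v_j+\cO(|v_j|^2+e_j).
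\end{equation}
This proves item 1.

\subsection{The expansion}

Call a term \emph{negligible} if it obeys the bound \eqref{rem}. We have $R_j^3\le R_j^2\cE_j$ and, by Young's inequality,
\[
|v_j|R_j^2\le|v_j|^3+R_j^3,\qquad |\mu|R_j^{3/2}\le|\mu|^2+R_j^3 .
\]
With their mirror images, these show that $e_j(|v_j|+e_j)$ and $|\mu|R_j^{3/2}$ are negligible. By \eqref{taylor}, \eqref{N} and \eqref{apriori},
\[
\cN_j=\cT_j(v_j)+\ell_jY_j-\hat\ell_jX_{j-1}+\text{negligible terms}.
\]
We expand $\ell_jY_j$; the other term is its mirror image.

At a simple inner vertex $p_i$ put $\tilde b_i=\e^{2\nu_i^ut_0}\,b(x_i^\inn(0,0))$ and $\tilde c_i(w)=c(y_{i+1}^\out(w,0))$. By Lemma~\ref{l:lead}(2) and \eqref{Yb},
\begin{equation}\label{Yi}
Y_i=\Re\big(\e^{-2\nu_i^uL_i}\,\tilde b_i\,\tilde c_i(w_{i+1})\big)+\cO\big(R_i^2(\e^{-\delta_i^uL_i}+|w_i|)+|\mu|R_i^{3/2}\big).
\end{equation}
For $i=j$ the error is negligible, so it remains to expand $\tilde c_j(w_{j+1})$. Put $g_i^u=\tilde b_i\tilde c_i(0)$. For $i=j+1$, \eqref{Yi} and \eqref{apriori} give
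\[
Y_{j+1}-B_{j+1}^u=\cO\big(R_{j+1}^2(\e^{-\delta_{j+1}^uL_{j+1}}+|w_{j+1}|+|w_{j+2}|)+|\mu|\big)=\cO(\cE_j+|\mu|).
\]
Here we used $\hat R_i^2,R_i^2\le\e^{-\delta_i^uL_i}$ and $R_{j+1}^2|v_{j+1}|\le R_{j+1}^4+|v_{j+1}|^2$. For the same reasons $X_j$ and $|w_{j+1}|^2$ are $\cO(\cE_j+|\mu|)$. So \eqref{sysw} yields
\[
w_{j+1}=v_{j+1}+K_{j+1}(B_{j+1}^u,0)+\cO(\cE_j+|\mu|).
\]
Insert this in the first-order Taylor expansion of $\tilde c_j\in C^{1,1}$. The resulting error $R_j^2(\cE_j+|\mu|)$ is negligible, and we obtain \eqref{main}, \eqref{amp} and \eqref{rem} with
\[
b_j=\ell_j\tilde b_j,\qquad c_j=\tilde c_j(0),\qquad c_j'=D\tilde c_j(0),\qquad c_j''=D\tilde c_j(0)K_{j+1}(\,\cdot\,,0).
\]
The non-vanishing statements follow from Lemma~\ref{l:lead}(2) and (3).

If the $j$th equation \eqref{bif} holds, then so does \eqref{sysmu} for this $j$. It gives $\mu_j^*=\cO(|v_j|^2+R_j^2+\hat R_{j-1}^2+|\mu^\circ|^2)$, where $\mu^\circ$ consists of the other blocks. By Young's inequality we may then replace $\mu$ by $\mu^\circ$ in \eqref{rem}.

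\paragraph{The derivative.} Let a prime now denote $\partial_{v_j}$, and put $\theta=\Theta+|v_j|+R_j+\hat R_{j-1}$. By \eqref{apriori}, $w_j=\cO(\theta)$, while $\mu$ and $w_j-v_j$ are $\cO(\theta^2)$. Since $\bar w'$ and $\mu'$ are bounded, differentiating \eqref{sysmu} gives $\mu'=\cO(\Theta)$. Then $Y_j'$ and $X_{j-1}'$ are $\cO(\theta^2)$ by \eqref{Yb}, and $w_j'-v_j'=\cO(\theta)$ by \eqref{sysw}.

As $G_j\in C^3$, the error in \eqref{taylor} has $w$-derivative $\cO(|w|^2+|\mu|)$ and $\mu$-derivative $\cO(|w|+|\mu|)$. So \eqref{N} gives $(\cN_j-\cT_j(v_j))'=\cO(\theta^2)$. The two exponential terms in \eqref{main} also have derivative $\cO(\theta^2)$. This proves \eqref{drem}.

\paragraph{The cosine form.} If the leading eigenvalue or multiplier is real, then $Z_j$ is real and \eqref{cos} holds with zero phases. If $c_j\ne0$, put $\Delta=(c_j'v_{j+1}+c_j''B_{j+1}^u)/c_j$. Then $|\Delta|^2=\cO(\cE_j)$ and
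\[
1+\Delta=(1+\Re\Delta)\,\e^{\mathrm{i}\,\Im\Delta}+\cO(|\Delta|^2).
\]
A component $\zeta\e^{-\mathrm{i}\beta}$ of $b_jc_j$ therefore contributes, up to a negligible term,
\[
\e^{-2\kappa_j^uL_j}\cos(2\sigma_j^uL_j+\beta-\Im\Delta)\,\zeta\,(1+\Re\Delta).
\]
This is \eqref{cos}, and item 2 is proved.

\subsection{Distance to the network and completeness}

Let $z_i$ be the division points of the passage at $p_j$, and $z_i^*$ the corresponding points of $q_j$. Put $\eta=\eta_j$ and $\varrho_j=|w_j|+|\mu|+\e^{\eta L_j}R_j$. For $i\le m$, \eqref{shadow}, \eqref{decay} and Lemma~\ref{l:lead}(1) give
\begin{equation}\label{dist}
|z_i-z_i^*|\le|y_i|+|z_i^+-z_i^*|\le CR_j+C(|w_j|+|\mu|)\e^{-\eta ih}\le C\varrho_j\e^{-\eta ih}.
\end{equation}
Under the assumption of item 3, the chart, the flow during a bounded time and the return time are independent of $\mu$ at $z=0$. So their values at $(z_i,\mu)$ and at $(z_i^*,0)$ differ by
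\[
\cO(|z_i-z_i^*|+|\mu||z_i^*|)=\cO(\varrho_j\e^{-\eta ih}).
\]
At an equilibrium, take for $t_j^+$ the time of the crossing of $\Sigma_j$. At a periodic orbit, choose $t_j^+$ so that $u(t_j^++\cdot)$ and $q_j$ make their $m$th return simultaneously. The lag at the $i$th return is the sum of the differences of the later return times, which is $\cO(\varrho_j\e^{-\eta ih})$ because $\eta>0$. If $L_j=\infty$, let $m\to\infty$.

In all cases the first supremum in item 3 is $\cO(\varrho_j)$, and \eqref{apriori} gives the stated bound. The second bound is the mirror image.

For item 4, note that the union $\mathcal C$ of the vertices and edges is compact. We may take the sections and boxes so small that $\Sigma_j$ meets $\mathcal C$ only in $q_j(0)$, that passages avoid the sections, and that near each box $\mathcal C$ lies in $\{x=0\}\cup\{y=0\}$. Let $u$ stay within distance $\eps$ of $\mathcal C$, with $|\mu|\le\eps$. Below, $o(1)$ refers to $\eps\to0$ and is uniform in $u$ and $j$.

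Every crossing has $w_j=o(1)$. After it, $u$ reaches $z_j^\inn$, where $y=o(1)$. If it then stays in the box forever, it lies in the local stable manifold and makes no further crossing.

Otherwise consider its last point in the box before leaving. Since $|x|$ decreases, $|y|$ is bounded below there by a fixed positive constant. As $|y|$ grows at most exponentially, the time needed to get there tends to infinity. The point is $o(1)$-close to a fixed compact piece of an edge that leaves $p_j$. By continuous dependence, $u$ next crosses the section of that edge, and it has passed through the corresponding point $z^\out$ before leaving the box.

The same argument in backward time treats an initial end. Thus $u$ follows the itinerary with $\bar w=o(1)$ and $\inf_jL_j\to\infty$, and item 1 applies for small $\eps$. The pair $(\bar v,\bar L)$ is read off from $u$, so it is unique. The converse follows from \eqref{apriori}, \eqref{dist} with $\eta=0$, and the mirror image. This completes the proof of Theorem~\ref{t:main}.\hfill$\Box$

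\section{Sample networks}

Two explicit networks justify Remark~\ref{r:comp}(a)--(d). Their vertices are periodic orbits in $\R^3$ of period $2$ with the linear return map $(x,y)\mapsto(\e^{-2}x,\e^2y)$. So $\kappa^{s/u}=1$, and $R_j=\hat R_j=\e^{-L_j}$, where $L_j$ is the number of returns.

The edge $q_j$ is the core of a flow tube that carries the point $(x_j,1+y_j)$ near $p_{j-1}$ to a point $(1+x_j',y_j')$ near $p_j$. By inserting an isotopy in the tube, the transition $(x_j,y_j)\mapsto(x_j',y_j')$ can be made any prescribed smooth family of orientation preserving local diffeomorphisms. We place $\Sigma_j$ at the start of the tube. The matching equations are then exactly
\[
y_j'=R_j^2(1+y_{j+1}),\qquad x_{j+1}=R_j^2(1+x_j'),
\]
with $x=0$ on the first edge and $y'=0$ on the last.

\subsection{Two tangencies}

Take the chain $p_0\to p_1\to p_2$ with transitions
\[
(x_1',y_1')=\big(-y_1,\ x_1+\mu_1-y_1^2-\mu_2(y_1+\mu_2)\big),\qquad
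(x_2',y_2')=\big(-y_2,\ x_2+\mu_2-y_2^2\big).
\]
Both hypotheses hold, and $v_j=y_j$. The heteroclinic orbits from $p_0$ to $p_2$ are given by
\[
\mu_1=v_1^2+R_1^2(1+v_2)+\mu_2(v_1+\mu_2),\qquad \mu_2=v_2^2-R_1^2(1-v_1).
\]
So $\cR_1=\mu_2(v_1+\mu_2)$. As $L_1\to\infty$ this tends to $v_2^2(v_1+v_2^2)$, whereas the bound in \cite{Rad} tends to $C|v_1|^3$. This shows (a).

At $v_1=v_2=0$ we have $\partial_{v_1}\cR_1=-R_1^2+\cO(R_1^4)$, which is not $\cO(R_1^2\e^{-\delta_1^uL_1})$. This shows (c). Neither conclusion depends on the choice of the coefficients in \eqref{cos}.

\subsection{One tangency followed by transverse edges}

Take the chain $p_0\to\dots\to p_4$ with $(x_1',y_1')=(-y_1,\,x_1+\mu-y_1^2)$, and with the identity as transition on the other three edges. The heteroclinic orbits from $p_0$ to $p_4$ are given by
\[
\mu=v_1^2+R_1^2\big(1+R_2^2(1+R_3^2)\big).
\]
Switching $L_3$ between two fixed values changes $\mu$ by a fixed nonzero multiple of $R_1^2R_2^2$. The leading terms in \cite{Rad} do not involve $L_3$, and at $v_1=0$ the remainder claimed there is
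\[
\cO\big(R_1^2(\e^{-\delta_1^uL_1}+\e^{3(\delta-1)L_2})\big).
\]
For small $\delta$ and $L_1\gg L_2\gg1$ this is $o(R_1^2R_2^2)$, which shows (b).

Finally, the orbit crosses $\Sigma_3$ at a distance of order at least $R_2^2$ from $q_3$. At $v_1=0$ the bound for this distance in part 2 of \cite[Theorem~4.3]{Rad} tends to zero as $L_1,L_3\to\infty$ with $L_2$ fixed. This shows (d).

\end{document}
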